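\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Zcl}{\mathfrak{Z}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\CuSgp}{$\mathrm{Cu}$-semigroup}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\supp}{supp}

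\title[The range of the Cuntz semigroup]{The Cuntz semigroups of $C^*$-algebras have no abstract characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L80; Secondary 03E15, 03D35}
\keywords{$C^*$-algebras, Cuntz semigroups, range problem}

\begin{document}

\begin{abstract}
We solve the general range problem for the Cuntz semigroup in the negative. The countably based $\mathrm{Cu}$-semigroups that come from a $C^*$-algebra form a complete analytic set, so no countable list of axioms on a basis describes them. This remains true for type~I algebras, and for nuclear, stably finite, $\mathcal Z$-stable algebras with four primitive ideals. We also show that no algorithm decides whether a $\mathrm{Cu}$-semigroup specified by finitely many integer matrices is a Cuntz semigroup.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Effros, Handelman and Shen \cite{EHS}, two axioms, unperforation and interpolation, suffice to recognize the $K_0$-groups of AF-algebras among countable ordered groups. The \emph{range problem} for the Cuntz semigroup asks for a result of the same kind: given a class of \ca{s}, find properties that single out their Cuntz semigroups within the category $\Cu$ of \cite{CEI}.

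Vilalta solved this problem for unital commutative AI-algebras and for the algebras $C(X)$ with $\dim(X)\leq 1$ in \cite{Vil}, and gave a local characterization for all AI-algebras in \cite{VilLoc}. For simple, unital, exact, $\mathcal Z$-stable algebras, the Cuntz semigroup is computed from projections and traces \cite{BPT}. For general \ca{s}, the original axioms (O1)--(O4) have been supplemented by (O5)--(O8); see \cite{RW,RobCone,APRT,TVns} and the survey \cite{GP}. Robert showed that $\Lsc(X,\NNbar)$ is not a Cuntz semigroup when $X$ is a compact metric space of dimension at least three \cite{Rob}. Such examples are excluded by a bound on the dimension, as in \cite{Vil}, or by divisibility. One could therefore still hope for a complete list of axioms, at least for well behaved algebras.

In this paper we prove that there is no such list, either for all \ca{s}, or for the type~I ones, or for the nuclear $\mathcal Z$-stable ones. The reason is that a Cuntz semigroup can determine the domain and the image of an index map in $K$-theory without determining the map. Realizing the semigroup then amounts to finding a group homomorphism.

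This already happens one step beyond the semigroups of \cite{Vil}. For a continuum $X$, let $S_X$ be obtained by placing a copy of $\NN$ below $\Lsc(X,\NNbar)$; see Definition~\ref{dfn:SX}.

\begin{thmIntro}[\ref{thm:SX}]
Let $X$ be a continuum with $\dim(X)\leq 1$. Then $S_X$ is the Cuntz semigroup of a \ca{} if and only if $\Hom(\check H^1(X,\ZZ),\ZZ)\neq 0$. In that case the algebra can be chosen unital, separable and of type~I.
\end{thmIntro}

Here the relevant $K_1$-group is known because a quotient is forced to be commutative. In the $\mathcal Z$-stable setting the Cuntz semigroup of a simple subquotient says nothing about its $K_1$-group, and a different construction is needed. Let $\Zcl$ be the class of unital, separable, nuclear, stably finite, $\mathcal Z$-stable \ca{s} that satisfy the UCT and have finitely many ideals. A \emph{datum} $\dd$ consists of countable torsion-free abelian groups $G,N$ and subgroups $G_i\subseteq G$, $N_i\subseteq N$ for $1\leq i\leq m$, with $G=G_1+\cdots+G_m$. We attach to it an explicit \CuSgp{} $S(\dd)$, which is always an inductive limit of Cuntz semigroups of algebras in $\Zcl$; see Proposition~\ref{prp:retract}.

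\begin{thmIntro}[\ref{thm:criterion}]
For a datum $\dd$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S(\dd)$ is the Cuntz semigroup of a \ca{}.
\item $S(\dd)$ is the Cuntz semigroup of an algebra in $\Zcl$ with $m+3$ primitive ideals.
\item There is a homomorphism $\delta\colon G\to N$ with $\delta(G_i)=N_i$ for all $i$.
\end{enumerate}
\end{thmIntro}

A countably based \CuSgp{} is determined by the addition and the way-below relation on a countable basis. We call such a structure a \emph{code}. A countable list of axioms about the elements of a basis defines a Borel set of codes, even if the axioms are infinitary; see Paragraph~\ref{pgr:codes}. Our main result is the following.

\begin{thmIntro}[\ref{thm:analytic}, \ref{thm:undecidable}]\leavevmode
\begin{enumerate}[(i)]
\item The set of codes of Cuntz semigroups of \ca{s} is complete analytic.
\item Let $\mathfrak C$ be the class of unital separable type~I algebras, or the class of algebras in $\Zcl$ with four primitive ideals. Every Borel, or even coanalytic, condition that holds for the codes of all $\Cu(A)$ with $A\in\mathfrak C$ also holds for a code of a \CuSgp{} that is not the Cuntz semigroup of any \ca{}.
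\item No algorithm decides, given a datum $\dd$ of finitely generated groups, whether $S(\dd)$ is the Cuntz semigroup of a \ca{}.
\end{enumerate}
\end{thmIntro}

Thus the range problem has no solution of this kind for any class containing one of the two classes in (ii). Our examples are not simple, and have neither stable rank one nor real rank zero. We make no claim about those three classes.

\section{Preliminaries}

We refer to \cite{APT,GP} for background. Ideals are closed and two-sided, and a projection \emph{over} $A$ is a projection in $A\otimes\KK$. We write $V(A)$ for the Murray--von Neumann semigroup and $\Gr$ for the Grothendieck group.

\begin{pgr}\label{pgr:Cu}
A \emph{\CuSgp{}} is a positively ordered monoid in which increasing sequences have suprema, each element is the supremum of a $\ll$-increasing sequence, and addition is compatible with $\ll$ and with suprema. A \emph{basis} is a subset whose increasing sequences have all elements as suprema. An element $x$ is \emph{compact} if $x\ll x$. By \cite{RW}, every Cuntz semigroup satisfies:
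\begin{itemize}
\item[(O5)] If $x'\ll x\leq z$, there is $w$ with $x'+w\leq z\leq x+w$.
\end{itemize}
In particular, a compact element below $z$ is a summand of $z$.

Every separable subalgebra of $A$ lies in a separable $A'\subseteq A$ such that $\Cu(A')\to\Cu(A)$ is an order embedding \cite{TVdim}. So a countably based Cuntz semigroup is the Cuntz semigroup of a separable algebra.
\end{pgr}

\begin{pgr}\label{pgr:ideals}
The map $I\mapsto\Cu(I)$ identifies the ideal lattices of $A$ and $\Cu(A)$, and $\Cu(A/I)=\Cu(A)/\Cu(I)$; see \cite{CRS} and \cite[Section~5.1]{APT}. When a separable ideal $I$ is fixed, a bar denotes the image in the quotient and $\omega$ denotes the largest element of $\Cu(I)$. Then
\begin{equation}\label{eq:quot}
\bar x\leq\bar y\quad\text{if and only if}\quad x\leq y+\omega .
\end{equation}
\end{pgr}

\begin{pgr}\label{pgr:finite}
Given $x\in\Cu(A)$, fix a representative $a$. For $\eta>0$ put $x_\eta=[(a-\eta)_+]$ and $x^\eta=[(\eta a-a^2)_+]$. Then $x_\eta\ll x=\sup_\eta x_\eta$ and
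\begin{equation}\label{eq:band}
x_\eta+x^\eta\leq x\leq x_{\eta/2}+x^\eta .
\end{equation}
We have $x^\eta=0$ exactly when the spectrum of $a$ misses $(0,\eta)$, and then $x$ is the class of a projection.

Call $x$ \emph{finite} if $x+y=x$ implies $y=0$. If $x$ is compact and finite, then \eqref{eq:band} gives $x^\eta=0$ for small $\eta$. Hence, if all compact elements of $\Cu(A)$ are finite, they form a copy of $V(A)$. The class of a finite projection $p$ is finite. Indeed, if $p\oplus(b-\eta)_+=s^*s$ for a row $s=ps$, then the first entry of $s$ is a unitary of the corner of $p$, so the second entry vanishes.

If $A\otimes\KK$ has a full projection, then $K_0(A)=\Gr(V(A))$.
\end{pgr}

\begin{pgr}\label{pgr:alg}
For a positively ordered monoid $M$, we write $\Cu(M)$ for the \CuSgp{} whose compact elements form a basis isomorphic to $M$. It is functorial in $M$ \cite[Section~5.5]{APT}. Our monoids $M$ carry the algebraic order. If $A$ has real rank zero and all projections over $A$ are finite, then $\Cu(A)=\Cu(V(A))$ \cite{CEI}.
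\end{pgr}

The next three lemmas are variants of known facts. The first adapts the cancellation argument of Evans \cite{Eva}; see also \cite[Section~4]{RW}.

\begin{lma}\label{lma:cancel}
Let $f$ be a projection over $A$ whose corner has stable rank one. If $x+[f]\leq y+[f]$ in $\Cu(A)$, then $x\leq y$.
\end{lma}
\begin{proof}
Assume that $A$ is stable, and let $x=[a]$, $y=[b]$ and $0<\eta<1$. There is $s\in(b^{1/2}\oplus f)M_2(A)$ with $s^*s=(a-\eta)_+\oplus f$. Its entry $s_{22}$ lies in $fAf$. Replace this entry by an invertible $d\in fAf$ with $\|d-s_{22}\|\leq1/2$, and call the result $t$. Since $(t-s)^*(t-s)\leq s^*s/4$, we have $t^*t\geq s^*s/4$.

The matrix $t$ sends the column $(1,-d^{-1}s_{21})$ to a column $(z,0)$ with $z\in b^{1/2}A$. Thus $(a-\eta)_+\leq4z^*z\precsim b$.
\end{proof}

\begin{lma}\label{lma:lift}
Let $I\subseteq A$ be an ideal of real rank zero and let $p,q$ be projections over $A$. Let $\bar v$ be a partial isometry over $A/I$ with $\bar v^*\bar v=\bar p$ and $\bar v\bar v^*\leq\bar q$. Then $p\oplus f'\sim q\oplus f$, where $f$ is a projection over $I$ and $f'$ is a projection with image $\bar q-\bar v\bar v^*$. If $p=q$ and $\bar v\bar v^*=\bar p$, the index of $\bar v$ is $[f]-[f']$.
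\end{lma}
\begin{proof}
Choose a lift $v=qvp$. The algebra $p(I\otimes\KK)p$ contains $p-v^*v$ and has an approximate unit of projections. For one of them, $f$, we have $v^*v+f\geq p/2$. The column $w=\binom{v}{f}(v^*v+f)^{-1/2}$ is a partial isometry lifting $\bar v$, with $w^*w=p$ and $ww^*\leq q\oplus f$. Put $f'=(q\oplus f)-ww^*$. The last claim is the usual formula for the index, applied in the corner of $p\oplus f$.
\end{proof}

We call a separable ideal $I\subseteq A$ \emph{large} if $\omega\leq x$ whenever $\bar x\neq0$. This is a Cuntz semigroup form of the pure largeness of \cite{EK}.

\begin{lma}\label{lma:large}
Let $I\subseteq A$ be large, and let $x,y\in\Cu(A)$.
\begin{enumerate}[(i)]
\item If $\bar x$ is not compact, then $x=x+\omega$.
\item If $A/I$ has real rank zero and $\bar x<\bar y$, then $x\leq y$.
\end{enumerate}
\end{lma}
\begin{proof}
In (i), every $x^\eta$ has nonzero image. So $x_\eta+\omega\leq x$ for all $\eta$ by \eqref{eq:band}.

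For (ii), let $y=[b]$ and $x'\ll x$. The hereditary subalgebra of $\bar b$ contains a projection $p$ with $\bar x'\leq[p]\leq\bar x$. As $[p]\neq\bar y$, it also contains a nonzero positive element orthogonal to $p$. Lift these two elements to orthogonal positive elements $b_1,b_2$ in the hereditary subalgebra of $b$. Then $x'\leq[b_1]+\omega\leq[b_1]+[b_2]\leq y$.
\end{proof}

\section{\texorpdfstring{Extensions of $\Lsc(X,\NNbar)$}{Extensions of Lsc(X,N)}}

In this section we prove Theorem A. Let $X$ be a continuum, that is, a nonempty compact connected metric space, with $\dim(X)\leq1$. Then $K^1(X)=\check H^1(X,\ZZ)=[X,\mathbb T]$. We use two results of \cite{Rob}: one has $\Cu(C(X))\cong\Lsc(X,\NNbar)$, and every separable \ca{} with this Cuntz semigroup is stably isomorphic to $C(X)$.

\begin{dfn}\label{dfn:SX}
Let $S_X=\{0,e,2e,\dots\}\sqcup\Lsc(X,\NNbar)$. Each part has its usual order and addition, and $ke<f=ke+f$ for all $k\in\NN$ and $f\in\Lsc(X,\NNbar)$.
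\end{dfn}

This is a countably based \CuSgp{}, in which the zero function is $\sup_k ke$.

\begin{thm}\label{thm:SX}
The semigroup $S_X$ is the Cuntz semigroup of a \ca{} if and only if $\Hom(\check H^1(X,\ZZ),\ZZ)\neq0$. In that case the algebra can be chosen unital, separable and of type~I.
\end{thm}
\begin{proof}
We begin with a remark on extensions of $C(X)\otimes\KK$ by $\KK$. If $\bar x$ is compact, a representative of $x$ has countable spectrum in some interval $(0,\eta)$. Cutting at a point outside the spectrum gives a projection $p$ with $[p]\leq x$ and $[\bar p]=\bar x$.

Assume that $S_X\cong\Cu(B)$, with $B$ separable and stable. The ideal generated by $e$ is isomorphic to $\KK$, and the quotient to $C(X)\otimes\KK$. By the remark, the constant function $1$ is the class of a projection $p$. Since $[p]+e=[p]$, we have $p\sim p\oplus f$ for a nonzero projection $f$, which lies in the ideal because $\bar p$ is finite. So $K_0(\KK)\to K_0(B)$ is not injective, and the index map $K^1(X)\to\ZZ$ is nonzero.

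Conversely, by \cite{BDF} every homomorphism $K^1(X)\to\ZZ$ is the index map of a unital essential extension $0\to\KK\to A\to C(X)\to0$. Take one with nonzero index map. The ideal is large, because a noncompact positive operator dominates a multiple of a projection of infinite rank. By \eqref{eq:quot}, we get $\Cu(A)\cong S_X$ once we show that $x=x+\omega$ whenever $\bar x\neq0$.

By Lemma~\ref{lma:large} we may assume that $\bar x$ is a finite constant $k\geq1$. The algebra $A$ contains a proper isometry with finite defect, so $[1]=[1]+\omega$. Take $p$ as in the remark. Lemma~\ref{lma:lift} gives $[p]+[f']=k[1]+[f]$ with $f,f'$ over $\KK$, so $[p]+[f']$ absorbs $\omega$. By Lemma~\ref{lma:cancel}, so does $[p]$. Hence $x\geq[p]+\omega=x+\omega$.
\end{proof}

\begin{exa}
For the circle, $S_X$ is the Cuntz semigroup of the Toeplitz algebra. If $X$ is chainable, so that $C(X)$ is an AI-algebra \cite{Vil}, then $\check H^1(X,\ZZ)=0$ and $S_X$ is not a Cuntz semigroup. Neither is it for the dyadic solenoid.
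\end{exa}

\section{Extensions by simple AT-algebras}

We now construct extensions with prescribed boundary maps and compute their Cuntz semigroups; see Theorem~\ref{thm:Cu}. Throughout the section, $D$ is a countable dense subgroup of $\RR$ and $D_+=D\cap[0,\infty)$.

\begin{pgr}\label{pgr:block}
Let $H,K$ be countable torsion-free abelian groups. With positive cone $\{(t,h):t>0\}\cup\{0\}$, the group $D\oplus H$ is a simple dimension group. By \cite{Ell} there is a simple unital AT-algebra of real rank zero with this ordered $K_0$-group and with $K_1$-group $K$. We call its stabilization $I$ a \emph{block of type $(H,K)$}. Blocks are nuclear, satisfy the UCT, have stable rank one, and are $\mathcal Z$-stable \cite{Win}.

For $t\in D_+$, let $e_t\in\Cu(I)$ be the compact element of class $(t,0)$. Let $\tau\colon\Cu(I)\to[0,\infty]$ be the dimension function of the trace that induces $(t,h)\mapsto t$. By Paragraph~\ref{pgr:alg}, we have $e_s\leq w$ if $s<\tau(w)$, and $w\leq e_t$ if $\tau(w)<t$. Also, $\tau(w)=0$ only for $w=0$, and $\tau(w)=\infty$ only for $w=\omega$.
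\end{pgr}

\begin{prp}\label{prp:ext}
Let $I$ be a block of type $(H,K)$, and let $Q$ be a separable nuclear \ca{} satisfying the UCT. Assume that every unital corner of $Q\otimes\KK$ is finite, and that its unitary group maps onto its $K_1$-group. Let $\partial_0\colon K_0(Q)\to K$ and $\partial_1\colon K_1(Q)\to H\subseteq K_0(I)$ be homomorphisms. Then there is an extension $0\to I\to A\to Q\to0$ with these boundary maps such that:
\begin{enumerate}[(i)]
\item $I$ is large, and all projections over $A$ are finite.
\item Let $0\neq c\in V(Q)$, and let $J\subseteq A$ be the preimage of the ideal generated by $c$. Then $\{p\in V(A):\bar p=c\}$ maps bijectively onto the set of lifts to $K_0(J)$ of the class of $c$ in $K_0(J/I)$.
\end{enumerate}
\end{prp}
\begin{proof}
The UCT \cite{RS} provides an extension with the given boundary maps. Write $I=I_0\otimes\KK$ with $I_0$ unital, and let $\sigma$ be a faithful representation of $Q$ of infinite multiplicity on a separable Hilbert space. Add the trivial extension $1\otimes\sigma$, and let $A$ be the resulting algebra.

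Let $a$ be a positive matrix over $A$ with $\|\bar a\|=1$. As a multiplier, $a$ has a corner that equals $1\otimes\sigma(\bar a)$ modulo the ideal. For each $n$ there are projections $p_j$ of rank $n$, tending strongly to zero, with $p_j\sigma(\bar a)p_j\geq p_j/2$. For large $j$, the compression of $a$ by $1\otimes p_j$ is invertible in that corner, so $n[1_{I_0}]\leq[a]$. Thus $I$ is large.

An isometry in a unital corner of $A\otimes\KK$ has unitary image. Its defect projection therefore lies over $I$ and has class in the image of $\partial_1$. This image meets the positive cone only in $0$, so the defect vanishes. (This argument is from \cite{Spi}.)

For (ii), suppose first that the class of $c$ lifts. Then there is a projection over the unitization of $J$ with image $c+k[1]$ for some $k$. Lemma~\ref{lma:lift}, applied to the inclusion of $k[1]$, gives $p\in V(J)$ with $\bar p=c$. Any other lift in $K_0(J)$ has the form $[p]+[f]-[f']$ with $f,f'\in V(I)$. Since $I$ is large, $f'$ is a summand of $p$. This proves surjectivity.

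Now let $p,q\in V(A)$ have image $c$ and the same class in $K_0(J)$. Lemma~\ref{lma:lift} gives $p+f'=q+f$ with $f,f'\in V(I)$. As $[f']-[f]$ vanishes in $K_0(J)$, it is the index of a unitary in the corner of $\bar p$. The lemma then gives $g,g'\in V(I)$ with $p+g'=p+g$ and $[g]-[g']=[f']-[f]$. Since $V(I)$ is cancellative, $f+g=f'+g'$. Hence
\[
q+f+g=p+f'+g=p+f'+g'=p+f+g .
\]
Lemma~\ref{lma:cancel} and finiteness give $p=q$.
\end{proof}

The Cuntz semigroup of such an extension is ordered lexicographically, in the following sense.

\begin{dfn}\label{dfn:lex}
Let $W,M$ be commutative monoids whose algebraic preorders are partial orders. Let $\rho\colon W\to M$ and $r\colon W\to\RR$ be monoid morphisms, with $r(p)>0$ whenever $p\neq0$ and $\rho(p)=0$. Put
\[
S(W,M)=W\ \sqcup\ \{(c,t)\in M\times\RR: c\neq0\text{ or }t>0\}\ \sqcup\ \{(z,\infty):z\in\Cu(M)\}.
\]
Each element $x$ has a \emph{base} $\bar x\in\Cu(M)$ and a \emph{height} $h(x)\in(-\infty,\infty]$. These are $\rho(x)$ and $r(x)$ if $x\in W$, and the two coordinates of $x$ otherwise.

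Two elements of $W$ are added in $W$. In all other cases $x+y=(\bar x+\bar y,h(x)+h(y))$. We set $x\leq y$ if $x=y$ or one of the following holds:
\begin{enumerate}[(a)]
\item $\bar x<\bar y$;
\item $\bar x=\bar y$ and $h(x)<h(y)$;
\item $\bar x=\bar y$, $h(x)=h(y)$ and $x\notin W$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:Cu}
Let $A$ be as in Proposition~\ref{prp:ext}. Assume that $Q$ has real rank zero and that there is a full projection over $A$. Let $\rho\colon V(A)\to V(Q)$ be the quotient map, and let $r\colon V(A)\to\RR$ be a monoid morphism that agrees with $\tau$ on $V(I)$. Then $\Cu(A)\cong S(V(A),V(Q))$.
\end{thm}
\begin{proof}
By (O5), every compact element of $\Cu(A)$ is a summand of a multiple of the full projection, and hence is finite. So the compact elements of $\Cu(A)$ form $V(A)$. Also $\Cu(Q)=\Cu(V(Q))$, and its compact elements are finite.
\smallskip

\noindent\emph{Step 1: bounded elements.} Call $x$ \emph{bounded} if $x\ll x+\omega$. The bounded elements form a submonoid $B$ containing $V(A)$, and their images in $\Cu(Q)$ are compact. A bounded element does not absorb $\omega$, since it would then be compact and not finite.

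If $\bar x$ is compact and $\eta$ is small, then $x^\eta\in\Cu(I)$ and $x_\eta$ has image $\bar x$. In that case $x_\eta\ll x\leq x_\eta+\omega$, so $x_\eta\in B$. In particular $B$ maps onto $V(Q)$.

Suppose that $x\neq x+\omega$. Then $\bar x$ is compact by Lemma~\ref{lma:large}. For small $\eta$ we have $\tau(x^\eta)<\infty$, as otherwise $x+\omega=x_\eta+\omega\leq x$. The number $\tau(x^\eta)$ is the mass of $(0,\eta)$ for a spectral measure, so it tends to $0$ with $\eta$. By \eqref{eq:band}, for every $0<\varepsilon\in D$ there is $x'$ such that
\begin{equation}\label{eq:thin}
x'\ll x\leq x'+e_\varepsilon .
\end{equation}
In particular, $x$ is bounded. Thus $x\in B$ if and only if $x\neq x+\omega$.
\smallskip

\noindent\emph{Step 2: differences of heights.} For $x,y\in B$ with $\bar x=\bar y$, put
\[
d(x,y)=\inf\{t-s: s,t\in D_+,\ x+e_s\leq y+e_t\}.
\]
Since $x\ll x+\omega=y+\omega$, we have $x\leq y+e_n$ for some $n\in D_+$. So $d(x,y)<\infty$. If $x+e_s\leq x+e_t$ with $s>t$, then $x$ absorbs $e_{s-t}$ by Lemma~\ref{lma:cancel}, and hence absorbs $\omega$. This is impossible, so $d(x,x)=0$. The function $d$ satisfies the triangle inequality, so it is real valued and $d(x,y)+d(y,x)\geq0$.

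We claim that equality holds. Take $x'$ as in \eqref{eq:thin}, so that $\bar x'=\bar x$. By (O5) there is $w$ with
\[
x'+w\leq y+e_n\leq x+w .
\]
As $\bar x$ is finite, $w\in\Cu(I)$. As $y+e_n$ is bounded, $w\neq\omega$. Choose $s,t\in D_+$ with $e_s\leq w\leq e_t$ and $t-s<\varepsilon$. Then $x+e_s\leq y+e_{n+\varepsilon}$ and $y+e_n\leq x+e_t$. So $d(x,y)+d(y,x)<2\varepsilon$, which proves the claim.

Adding inequalities gives $d(x_1+x_2,y_1+y_2)\leq d(x_1,y_1)+d(x_2,y_2)$. Exchanging the two arguments and using the claim, we see that $d$ is additive.
\smallskip

\noindent\emph{Step 3: heights.} Let $\Gamma$ be the kernel of $\Gr(B)\to\Gr(V(Q))$. Since $B$ maps onto $V(Q)$, the elements of $\Gamma$ are the differences $x-y$ with $\bar x=\bar y$. By Step 2, $d$ defines a homomorphism $\Gamma\to\RR$.

Suppose that $p,q\in V(A)$ and $p-q\in\Gamma$. After adding a multiple of the full projection we have $\bar p=\bar q$. Lemma~\ref{lma:lift} gives $p+f'=q+f$ with $f,f'\in V(I)$, and so
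\[
d(p,q)=\tau(f)-\tau(f')=r(p)-r(q).
\]
Hence $d$ and $r$ together define a homomorphism on the subgroup generated by $\Gamma$ and $V(A)$. As $\RR$ is divisible, it extends to $\Gr(B)$. We obtain an additive map $h\colon B\to\RR$ that extends $r$ and satisfies $h(x)-h(y)=d(x,y)$ whenever $\bar x=\bar y$. Put $h=\infty$ outside $B$. By Step 1, $h$ is additive on $\Cu(A)$.

Define $\Phi\colon\Cu(A)\to S(V(A),V(Q))$ by $\Phi(x)=x$ if $x$ is compact, and $\Phi(x)=(\bar x,h(x))$ otherwise. If $x+y$ is compact, then so are $x$ and $y$, by the spectral gap in Paragraph~\ref{pgr:finite}. So $\Phi$ is additive.
\smallskip

\noindent\emph{Step 4: $\Phi$ is an order embedding.} By Lemma~\ref{lma:large} it suffices to compare elements $x,y$ with $\bar x=\bar y$. Over a given base there is exactly one unbounded element, and it is the largest one. So let $x,y\in B$.

If $x\leq y$, then $h(x)\leq h(y)$. If $h(x)<h(y)$, then $x+e_s\leq y+e_t$ for some $s>t$, and $x\leq y$ by Lemma~\ref{lma:cancel}.

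It remains to treat the case $h(x)=h(y)$. If $x$ is not compact, then $x^\eta\neq0$ for all $\eta$. For small $\eta$, \eqref{eq:band} then gives $h(x_\eta)<h(y)$, so $x_\eta\leq y$. Hence $x\leq y$. If $x$ is compact and $x\leq y$, then $y=x+w$ with $w\in\Cu(I)$. If $w\neq0$, it dominates some $e_s$ with $s>0$, contradicting $h(x)=h(y)$. So $x=y$.
\smallskip

\noindent\emph{Step 5: $\Phi$ is onto.} The elements $x+\omega$ give all pairs $(z,\infty)$. Fix a pair $(c,t)$ with $t$ finite. If $c\neq0$, take a bounded element over $c$. We can add any $e_s$ to it, and we can also subtract any $e_s$, by largeness and (O5). So the heights over $c$ are dense in $\RR$. If $c=0$, they are dense in $[0,\infty)$. In both cases there are elements over $c$ whose heights increase strictly to $t$. By Step 4 they form a strictly increasing sequence, which is dominated by every element over $c$ of height greater than $t$. Its supremum is not compact, and is sent to $(c,t)$.
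\end{proof}

\section{\texorpdfstring{The $\Cu$-semigroup of a datum}{The Cu-semigroup of a datum}}

In this section we define $S(\dd)$ and prove Theorem B. An algebra realizing $S(\dd)$ has three layers. At the bottom is a simple ideal $I$ with $N\subseteq K_0(I)$, next comes a simple subquotient $L$ with $G\subseteq K_0(L)$, and on top are $m+1$ simple quotients. No nonzero projection of $L$ lifts modulo $I$, and this is what hides the map $\delta$.

\begin{pgr}\label{pgr:datum}
Fix a datum $\dd=(G,N,(G_i,N_i)_{i=1}^m)$ with $m\geq1$. A \emph{solution} is a homomorphism $\delta\colon G\to N$ with $\delta(G_i)=N_i$ for $1\leq i\leq m$. Put $G_0=G$ and $N_0=0$. For $U\subseteq\{0,\dots,m\}$, let
\[
G_U=\sum_{i\in U}G_i,\qquad
N_U=\begin{cases}\sum_{i\in U}N_i&\text{if }0\in U,\\ 0&\text{if }0\notin U.\end{cases}
\]
Both groups increase with $U$.

Let $\theta=2^{1/(m+1)}$ and $D=\ZZ[\theta]$, a dense subgroup of $\RR$ with basis $1,\theta,\dots,\theta^m$. Let $\epsilon_0,\dots,\epsilon_m$ be the unit vectors of $D^{m+1}$, and let $\Lambda\subseteq D^{m+1}$ be the subgroup with basis
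\[
b_0=\epsilon_0,\qquad b_i=\theta^i\epsilon_0+\epsilon_i\quad(1\leq i\leq m),\qquad b_{m+1}=\theta(\epsilon_1+\cdots+\epsilon_m).
\]
It is a direct summand. The support of $\sum_j a_jb_j$ is the union of the supports of the $b_j$ with $a_j\neq0$. So the group $\Lambda_U=\{u\in\Lambda:\supp u\subseteq U\}$ is spanned by the $b_j$ that it contains.

Call $U$ \emph{admissible} if $0\in U$ or $U=\{1,\dots,m\}$. These are the supports of the nonzero elements of $\Lambda$, and each is the support of an element of $\Lambda_+=\Lambda\cap D_+^{m+1}$. For admissible $U$ we have $G_U=G$.
\end{pgr}

\begin{dfn}
Let $M$ be the set of triples $(u,\lambda,g)$ with
\[
u\in D_+^{m+1},\quad\lambda\in D,\quad g\in G/G_{\supp u},
\]
where for $u=0$ we require $\lambda>0$ or $(\lambda,g)=0$. Let $W$ be the set of triples $(u,t,n)$ with
\[
u\in\Lambda_+,\quad t\in D,\quad n\in N/N_{\supp u},
\]
where for $u=0$ we require $t>0$ or $(t,n)=0$. In both sets we add coordinatewise, using the quotient maps in the last coordinate. Put $\rho(u,t,n)=(u,0,0)$ and $r(u,t,n)=t$. We define $S(\dd)=S(W,M)$ as in Definition~\ref{dfn:lex}.
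\end{dfn}

In both $M$ and $W$, the equation $x+y=x$ forces $y=0$.

\begin{prp}\label{prp:exist}
If $\dd$ has a solution, then $S(\dd)\cong\Cu(A)$ for some $A\in\Zcl$ with $m+3$ primitive ideals.
\end{prp}
\begin{proof}
We apply Proposition~\ref{prp:ext} twice.

Let $P_i$ be a block of type $(0,G_i)$ for $0\leq i\leq m$, and let $L$ be a block of type $(G,0)$. The algebra $P=\bigoplus_iP_i$ has stable rank one, so it satisfies the hypotheses of the proposition \cite{Rie}. Let $0\to L\to Q\to P\to0$ be the resulting extension whose index map is the sum map $\bigoplus_iG_i\to G$. Since $K_1(L)=0$, the algebra $Q$ has real rank zero \cite{BP}.

Let $Q_U$ be the preimage of $\bigoplus_{i\in U}P_i$. As $D$ is free, we can choose a section of $K_0(Q_{\{i\}})\to K_0(P_i)$ for each $i$. The six-term sequence then gives identifications
\[
K_0(Q_U)=D^U\oplus D\oplus G/G_U,\qquad
K_1(Q_U)=\Big\{(g_i)\in\bigoplus_{i\in U}G_i:\sum_ig_i=0\Big\},
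\]
compatible with inclusions of the sets $U$. By Proposition~\ref{prp:ext}(ii), $V(Q)\cong M$.

The monoid $M$ is separative, that is, $2x=x+y=2y$ implies $x=y$. By \cite{AGOR}, the unitary group of a unital real rank zero algebra with separative monoid of projections maps onto its $K_1$-group. So $Q$ also satisfies the hypotheses of Proposition~\ref{prp:ext}.

We have $K_0(Q)=D^{m+1}\oplus D$. Let $K=(D^{m+1}/\Lambda)\oplus D$, which is torsion-free, and let $\partial_0\colon K_0(Q)\to K$ be the quotient map. Given a solution $\delta$, put $\partial_1(g_0,\dots,g_m)=\delta(g_0)$. Let $I$ be a block of type $(N,K)$, let $0\to I\to A\to Q\to0$ be the resulting extension, and let $J_U$ be the preimage of $Q_U$.

The image of $K_1(Q_U)$ under $\partial_1$ is $\delta(G_{U\setminus\{0\}})$ if $0\in U$, and zero otherwise. In both cases it equals $N_U$. A nonzero element $(u,\lambda,g)\in M$ is annihilated by $\partial_0$ exactly when $u\in\Lambda$ and $\lambda=0$. In that case $u\neq0$, so $\supp u$ is admissible and $g=0$. Lift each $b_j$ to $K_0(J_{\supp b_j})$. For admissible $U$, this gives compatible identifications
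\[
K_0(J_U)=\Lambda_U\oplus D\oplus N/N_U .
\]
By Proposition~\ref{prp:ext}(ii), $V(A)\cong W$, and the quotient map to $V(Q)$ is $\rho$. Any $u\in\Lambda_+$ of full support gives a full projection. Theorem~\ref{thm:Cu} now shows that $\Cu(A)\cong S(\dd)$.

By largeness, the ideals of $A$ are $0$, $I$ and the $J_U$, so there are $m+3$ primitive ideals. Nuclearity, the UCT and $\mathcal Z$-stability pass to extensions; for the last, see \cite{TW}. Thus a full unital corner of $A\otimes\KK$ belongs to $\Zcl$.
\end{proof}

\begin{prp}\label{prp:retract}
For every datum, $S(\dd)$ is a countably based \CuSgp{} whose set of compact elements is $W$. It is a retract in $\Cu$ of $\Cu(A)$ for some $A\in\Zcl$, and hence an inductive limit of copies of $\Cu(A)$.
\end{prp}
\begin{proof}
Let $\dd'$ be obtained from $\dd$ by replacing $G$ with $G\oplus\sum_iN_i$ and $G_i$ with $G_i\oplus N_i$. The second projection is a solution of $\dd'$. So $S'=S(\dd')=S(W,M')$ is the Cuntz semigroup of an algebra in $\Zcl$, and $W$ is its set of compact elements. In $S'$ we have
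\begin{equation}\label{eq:ll}
x\ll y\quad\text{whenever $x<y$ and both bases are compact.}
\end{equation}
This is clear if $y\in W$. Otherwise $\bar x<\bar y$ or $h(x)<h(y)$. An increasing sequence with supremum $y$ eventually has base $\bar y$, and its heights tend to $h(y)$, so it eventually dominates $x$.

It follows that each element is the supremum of a $\ll$-increasing sequence of one of three \emph{standard} forms:
\begin{itemize}
\item a constant sequence, for an element of $W$;
\item $(c,t_k)$ with $t_k$ increasing strictly to $t$, for $(c,t)$ with $c$ compact and $t\leq\infty$;
\item $(c_k,1)$ with compact $c_k$ increasing strictly to $z$, for $(z,\infty)$ with $z$ not compact.
\end{itemize}

The monoid $M$ is a retract of $M'$, so $\Cu(M)$ is a retract of $\Cu(M')$. The set $S(\dd)$ consists of the elements of $S'$ with base in $\Cu(M)$. It is closed under sums and increasing suprema, and it contains a standard sequence for each of its elements. So it is a sub-\CuSgp{} of $S'$. The elements of height in $D$ form a countable basis.

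The retraction $\pi\colon M'\to M$ sends nonzero elements to nonzero elements, so it is strictly increasing. Hence its extension to $\Cu(M')$ sends noncompact elements to noncompact elements. Define $S'\to S(\dd)$ as the identity on $W$ and by $(z,t)\mapsto(\pi(z),t)$ elsewhere. This map is additive. It preserves the order, because $\bar x<\bar y$ and $\pi(\bar x)=\pi(\bar y)$ can only occur when $\bar y$ is not compact, and then $h(y)=\infty$. It sends standard sequences to standard sequences, so it preserves $\ll$ and suprema. It restricts to the identity on $S(\dd)$.

Finally, a retract is the limit of the stationary system given by the corresponding idempotent.
\end{proof}

In particular, $S(\dd)$ has every property of the Cuntz semigroups of algebras in $\Zcl$ that passes to inductive limits.

\begin{prp}\label{prp:obstruct}
If $S(\dd)\cong\Cu(B)$ for a \ca{} $B$, then $\dd$ has a solution.
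\end{prp}
\begin{proof}
We may assume that $B$ is separable and stable. The elements with base $0$ form an ideal of $S(\dd)$, with quotient $\Cu(M)$. Let $I\subseteq B$ be the corresponding ideal. All compact elements of $S(\dd)$ and of $\Cu(M)$ are finite, so $V(B)=W$ and $V(B/I)=M$.

For each $U$, the triples with $\supp u\subseteq U$ form an order ideal of $M$. Let $J_U/I$ be the corresponding ideal of $B/I$, and write $J=J_\emptyset$ and $J_i=J_{\{i\}}$. The ideals of $\Cu(M)$ correspond to the order ideals of $M$, so
\begin{equation}\label{eq:sum}
J_U/J=\bigoplus_{i\in U}J_i/J .
\end{equation}
The algebras $I$ and $J_U/I$ have full projections, and so does $J_U$ for admissible $U$. Their $K_0$-groups can therefore be read off from $W$ and $M$. We find $K_0(I)=D\oplus N$, $K_0(J/I)=D\oplus G$, and
\begin{align}
\ker\big(K_0(J/I)\to K_0(J_i/I)\big)&=G_i&&\text{for }0\leq i\leq m,\label{eq:kerG}\\
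\ker\big(K_0(I)\to K_0(J_U)\big)&=N_U&&\text{for admissible }U.\label{eq:kerN}
\end{align}

Now consider $H=K_0(J)$. By \eqref{eq:kerN} for $U=\{0\}$, the map $K_0(I)\to H$ is injective. We identify $K_0(I)$ with its image, which is the kernel of $\pi\colon H\to K_0(J/I)$.

Let $H_i$ be the image of the index map $K_1(J_i/J)\to H$. By naturality, $\pi(H_i)$ is the image of the index map of $0\to J/I\to J_i/I\to J_i/J\to0$. So $\pi(H_i)=G_i$ by \eqref{eq:kerG}. By \eqref{eq:sum}, the kernel of $H\to K_0(J_U)$ is $\sum_{i\in U}H_i$. Thus \eqref{eq:kerN} says that
\begin{equation}\label{eq:key}
K_0(I)\cap\sum_{i\in U}H_i=N_U\qquad\text{for admissible }U.
\end{equation}

Take $U=\{0\}$ and $U=\{1,\dots,m\}$ in \eqref{eq:key}. We see that $\pi$ maps each of $H_0$ and $H_1+\cdots+H_m$ isomorphically onto $G$. Let $s_0,s\colon G\to H$ be the two inverses, and put $\delta=s-s_0\colon G\to K_0(I)$. For $i\geq1$ we have $H_i=s(G_i)$, and so
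\[
\delta(G_i)=K_0(I)\cap(H_0+H_i)=N_i
\]
by \eqref{eq:key} for $U=\{0,i\}$. Since the $G_i$ generate $G$, the map $\delta$ takes values in $N$. It is a solution.
\end{proof}

Propositions~\ref{prp:exist} and~\ref{prp:obstruct} together give:

\begin{thm}\label{thm:criterion}
For a datum $\dd$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S(\dd)$ is the Cuntz semigroup of a \ca{}.
\item $S(\dd)$ is the Cuntz semigroup of an algebra in $\Zcl$ with $m+3$ primitive ideals.
\item $\dd$ has a solution.
\end{enumerate}
\end{thm}

\begin{exa}\label{exa:dG}
For a countable torsion-free abelian group $G$, let $\dd_G$ be the datum with $m=1$, $G_1=G$ and $N_1=N=\ZZ$. Then $S(\dd_G)$ is a Cuntz semigroup if and only if $\Hom(G,\ZZ)\neq0$.
\end{exa}

\section{Unsolvability of the range problem}

We now prove Theorem C. By Theorems~\ref{thm:SX} and~\ref{thm:criterion}, what remains is to encode trees and Diophantine equations in abelian groups.

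\begin{pgr}\label{pgr:codes}
The pairs $(+,\prec)$ consisting of a binary operation and a binary relation on $\NN$ form a Polish space. Such a pair is a \emph{code} for a \CuSgp{} $S$ if it is isomorphic to $(B,+,\ll)$ for a submonoid $B\subseteq S$ that is a basis. A code determines $S$ up to isomorphism. The Cuntz semigroup was first placed in a Borel framework in \cite{FTT}.

Any statement built from $+$ and $\ll$ by negations, countable conjunctions and disjunctions, and quantifiers over the basis defines a Borel set. Axioms such as (O5) take this form once they are tested on a basis. The number of variables may be unbounded, as it is in the chain conditions of \cite{Vil}. Prefixing universal quantifiers over sequences in the basis gives a coanalytic set.

An analytic set is \emph{complete} if every analytic subset of a Polish space is its preimage under a Borel map. Such a set is not coanalytic. The standard example is the set of trees $\TT\subseteq\NN^{<\NN}$ that have an infinite branch \cite[27.1]{Kec}. We take trees to be nonempty.
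\end{pgr}

Trees were encoded in torsion-free groups through divisibility by Downey and Montalb\'an \cite{DM}. We need a version for homomorphisms to $\ZZ$.

\begin{lma}\label{lma:tree}
There is a Borel assignment $\TT\mapsto G_\TT$ from trees to countable torsion-free abelian groups such that $\Hom(G_\TT,\ZZ)\neq0$ if and only if $\TT$ has an infinite branch.
\end{lma}
\begin{proof}
For $s\in\NN^{<\NN}$, let $F_s$ be the finite set of $\sigma\in\TT$ that have the same length as $s$ and satisfy $\sigma\leq s$ coordinatewise. Let $\TT^*=\{s:F_s\neq\emptyset\}$, which is a tree. Write $sn$ for $s$ followed by $n$, and fix distinct primes $\ell_s$ for $s\in\NN^{<\NN}$.

Take a rational vector space with basis $(g_s)_{s\in\TT^*}$, and put $g_s=0$ for $s\notin\TT^*$. Let $G_\TT$ be the subgroup generated by all the elements $g_s$ and $(g_s-g_{sn})/\ell_{sn}$. Each linear relation among these generators is a Borel condition on $\TT$.

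Let $\delta\colon G_\TT\to\ZZ$ be nonzero. Then $\delta(g_s)\neq0$ for some $s$. Some $\ell_{sn}$ does not divide $\delta(g_s)$, and for this $n$ we have $\delta(g_{sn})\neq0$. Continuing, we obtain an infinite branch of $\TT^*$. By K\H{o}nig's lemma, $\TT$ has one too.

Conversely, suppose that $\TT$ has an infinite branch. Call $s$ \emph{alive} if some element of $F_s$ lies on an infinite branch of $\TT$, and \emph{dead} otherwise. The empty sequence is alive. If $s$ is dead, so is every $sn$. If $s$ is alive, only finitely many $sn$ are dead.

Put $v_s=0$ for dead $s$. By induction on the length and the Chinese remainder theorem, choose integers $v_s$ for the alive $s$ such that $v_\emptyset\neq0$ and
\[
v_s\equiv v_{sn}\pmod{\ell_{sn}}\qquad\text{for all $s$ and $n$}.
\]
This is possible because, when $v_s$ is chosen, the only constraints come from its predecessor and from its finitely many dead successors. The assignment $g_s\mapsto v_s$ defines a nonzero homomorphism $G_\TT\to\ZZ$.
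\end{proof}

\begin{thm}\label{thm:analytic}
The set of codes of Cuntz semigroups of \ca{s} is complete analytic.

Moreover, let $\mathfrak C$ be the class of unital separable type~I algebras, or the class of algebras in $\Zcl$ with four primitive ideals. A coanalytic set that contains all codes of $\Cu(A)$ for $A\in\mathfrak C$ also contains a code of a \CuSgp{} that is not a Cuntz semigroup.
\end{thm}
\begin{proof}
We first check that the set is analytic. By Paragraph~\ref{pgr:Cu} it suffices to consider separable stable algebras. These are parametrized by a standard Borel space, with Borel choices of dense sequences \cite{FTT}. A pair $(+,\prec)$ is a code for $\Cu(A)$ exactly when there is a sequence $(a_n)$ in $A_+$ such that:
\begin{itemize}
\item $n\mapsto[a_n]$ is injective and additive, and $n\prec k$ if and only if $[a_n]\ll[a_k]$;
\item for each $b$ in a dense sequence of $A_+$ and each rational $\eta>0$, some $a_n$ satisfies $(b-2\eta)_+\precsim a_n\precsim(b-\eta)_+$.
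\end{itemize}
These conditions are Borel, because Cuntz subequivalence can be tested on a dense sequence. So the set is a projection of a Borel set.

For each of the two classes $\mathfrak C$, we now give a Borel map from trees to codes of \CuSgp{s} with the following property. If $\TT$ has an infinite branch, the semigroup is $\Cu(A)$ for some $A\in\mathfrak C$. If it has none, the semigroup is not a Cuntz semigroup. All remaining assertions follow from this.

For the second class, take $S(\dd_{G_\TT})$. The property holds by Theorem~\ref{thm:criterion}, Example~\ref{exa:dG} and Lemma~\ref{lma:tree}. As a basis we use the submonoid of elements of height in $D$. By \eqref{eq:ll}, on this basis $x\ll y$ means that $x<y$ or $x=y\in W$. So equality, addition and $\ll$ are given by explicit formulas in $G_\TT$, and we obtain a code that is Borel in $\TT$.

For the first class, fix an enumeration of the generators of $G_\TT$, and let $E_k$ be the free abelian group generated by the first $k$ of them. Choose the first basis of $E_k$ in a fixed enumeration, and let $X_k$ be a wedge of circles indexed by it. Every integer matrix is induced on $\check H^1$ by a map between wedges of circles, and we fix one such map for each matrix. This gives maps $X_{k+1}\to X_k$ inducing the inclusions $E_k\subseteq E_{k+1}$. Their inverse limit $X_\TT$ is a continuum of dimension at most one with $\check H^1(X_\TT,\ZZ)\cong G_\TT$. As a closed subset of the Hilbert cube it is Borel in $\TT$.

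By Theorem~\ref{thm:SX} and Lemma~\ref{lma:tree}, $S_{X_\TT}$ has the required property. Fix a countable base of the Hilbert cube that is closed under finite unions and intersections. The multiples of $e$ and the finite sums of restricted indicator functions of basic open sets form a basis of $S_{X_\TT}$. Equality and $\ll$ on this basis are Borel conditions on $X_\TT$, so we again obtain a code that is Borel in $\TT$.
\end{proof}

Finally, we turn to finite data. If $G$ and $N$ are finitely generated, then $\dd$, and hence $S(\dd)$, is specified by finitely many integer matrices. The use of Hilbert's tenth problem for questions about epimorphisms goes back to Remeslennikov \cite{Rem}.

\begin{thm}\label{thm:undecidable}
No algorithm decides, given a datum $\dd$ with $G$ finitely generated and $N=\ZZ^2$, whether $S(\dd)$ is the Cuntz semigroup of a \ca{}.
\end{thm}
\begin{proof}
By \cite{Mat}, no algorithm decides whether a finite system of equations of the forms $x_a+x_b=x_c$ and $x_ax_b=x_c$ has an integer solution $(x_0,\dots,x_k)$ with $x_0=1$. By Theorem~\ref{thm:criterion}, it suffices to convert such a system into a datum that has a solution exactly when the system does.

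Let $G$ be free abelian on $p_0,\dots,p_k,q_0,\dots,q_k$. The first four pairs $(G_i,N_i)$ are
\begin{gather*}
(\langle p_0,\dots,p_k\rangle,\ \ZZ\oplus0),\qquad(\langle q_0,\dots,q_k\rangle,\ 0\oplus\ZZ),\\
(\langle p_0+q_0,\dots,p_k+q_k\rangle,\ \ZZ(1,1)),\qquad(\langle p_0\rangle,\ \ZZ\oplus0).
\end{gather*}
A homomorphism $\delta$ satisfies these four conditions exactly when $\delta(p_a)=(x_a,0)$ and $\delta(q_a)=(0,x_a)$ for integers $x_a$ with $x_0=\pm1$. Replacing $\delta$ by $-\delta$ if necessary, we assume that $x_0=1$.

For an equation $x_a+x_b=x_c$, add the pair $(\langle p_a+p_b-p_c\rangle,0)$. For an equation $x_ax_b=x_c$, add the two pairs
\[
(\langle p_a+q_c+q_0,\ p_0+q_b\rangle,\ \ZZ^2),\qquad(\langle p_a+q_c-q_0,\ p_0+q_b\rangle,\ \ZZ^2).
\]
Two vectors generate $\ZZ^2$ exactly when their determinant is $\pm1$. So these two conditions say that $x_ax_b-x_c-1$ and $x_ax_b-x_c+1$ both belong to $\{1,-1\}$. This holds if and only if $x_ax_b=x_c$.
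\end{proof}

\begin{rmk}
Apply this construction to a Diophantine system that is solvable exactly when ZFC is inconsistent. If ZFC is consistent, we obtain a \CuSgp{}, specified by finitely many integer matrices, that is not a Cuntz semigroup although ZFC cannot prove this.
\end{rmk}

\end{document}
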